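\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Movb}{\overline{Mov}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Asymptotic multiplicity and a pencil of cubics]{Infinite relative asymptotic multiplicity \\ from a pencil of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lesieutre's theorem that a relatively pseudoeffective divisor can have infinite asymptotic multiplicity. The example is the total space of a line bundle on a rational elliptic surface, and the proof needs only the adjunction formula on that surface.
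\end{abstract}

\maketitle

\section{Introduction}

Let \(\pi : X \to S\) be a projective family and let \(V \subset X\) be a subvariety. For a \(\pi\)-big divisor \(D\), the asymptotic multiplicity \(\sigma_V(D;X/S)\) measures how much the effective representatives of \(D\) are forced to vanish along \(V\)~\cite{nakayama}, \cite{elmnp}. If \(D\) is only \(\pi\)-pseudoeffective, one adds a small \(\pi\)-ample divisor \(\epsilon A\) and lets \(\epsilon\) tend to \(0\). Nakayama showed that the limit is finite when \(S\) is a point, and asked whether it is always finite.

Lesieutre~\cite[Theorem 1]{lesieutre} showed that it is not, using the versal deformation of a Kodaira fiber of type \(I_2\). He flops a component of the central fiber, identifies the new family with the old one, and follows the multiplicities of an ample divisor under the iterates of the resulting birational automorphism. This is the only proof we know of in the literature. The purpose of this note is to give one that uses no flops and no iteration: we restrict a divisor to a surface and compute its square.

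\begin{theorem}
\label{main}
There are a smooth threefold \(X\), a projective surjective morphism \(\pi : X \to S = \A^2\) with connected fibers, a \(\pi\)-pseudoeffective divisor \(D\), and a smooth prime divisor \(V \subset X\) such that \(\sigma_V(D;X/S) = \infty\).
\end{theorem}

As \(V\) is already a divisor, the consequences for Zariski decompositions found in~\cite[Corollaries 2 and 3]{lesieutre} hold here on \(X\) itself.

\begin{corollary}
\label{nozd}
For \(D\) as in Theorem~\ref{main}, the negative part \(N_\sigma(D;X/S)\) is undefined. Moreover, if \(\mu : Z \to X\) is a projective birational morphism with \(Z\) normal, then \(\mu^\ast D\) cannot be written as \(P+N\) with \([P] \in \Movb(Z/S)\) and \(N\) effective.
\end{corollary}

Bounding the multiplicity along a section of a bundle by restricting to that section is an old device. It goes back at least to Cutkosky~\cite{cutkosky}; see also~\cite[Chapter IV]{nakayama} and~\cite[Example 4.1]{lehmann}. The construction closest to ours is that of Hacon and Urbinati~\cite[\S 2.1 and Lemma 5.1]{haconurbinati}, made in order to study global generation and jumping numbers for Weil divisors. They use the Poincar\'e class on the square of an elliptic curve, which, like our class \(E_1-E_2\) below, has square \(-2\) and degree \(0\) on the fibers of an elliptic fibration. With their surface, the base \(S\) would be a cone over an elliptic curve. Such a cone is not \(\Q\)-factorial, as the bases in~\cite{lesieutre} are required to be. A pencil of cubics gives a smooth base, at the cost of introducing negative curves, which are handled by Lemma~\ref{surface}.

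Section~\ref{prelims} fixes the definitions, and Section~\ref{examplesect} proves Theorem~\ref{main} and Corollary~\ref{nozd}. Flatness is not part of Lesieutre's statement, but his family is flat and the family of Theorem~\ref{main} is not. In Section~\ref{flatsect} we therefore show that the same lemma also gives a flat family of curves, different from his, with infinite multiplicity along a component of the central fiber.

\section{Preliminaries}
\label{prelims}

We work over \(\C\), with the conventions of~\cite{lesieutre}. Let \(\pi : X \to S\) be a projective surjective morphism with connected fibers between smooth varieties, with \(S\) affine. We write \(D \equiv_\pi D^\prime\) if two \(\R\)-divisors have the same degree on every curve in a fiber, and \(N^1(X/S)\) for the space of classes. A divisor is \(\pi\)-big, or \(\pi\)-pseudoeffective, if it is big, or pseudoeffective, on the generic fiber. Our generic fibers are curves, so these conditions mean that the degree is positive, or nonnegative.

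\begin{definition}
Let \(V \subset X\) be an irreducible subvariety and \(A\) a \(\pi\)-ample divisor. For a \(\pi\)-big \(\R\)-divisor \(B\) and a \(\pi\)-pseudoeffective \(\R\)-divisor \(D\), put
\begin{align*}
\sigma_V(B;X/S) &= \inf \{ \mult_V \Delta : \Delta \geq 0, \ \Delta \equiv_\pi B \}, \\
\sigma_V(D;X/S) &= \lim_{\epsilon \to 0^+} \sigma_V(D+\epsilon A;X/S).
\end{align*}
If \(\sigma_\Gamma(D;X/S)\) is finite for all prime divisors \(\Gamma\), put \(N_\sigma(D;X/S) = \sum_\Gamma \sigma_\Gamma(D;X/S)\, \Gamma\).
\end{definition}

A \(\pi\)-ample class has an effective representative not containing \(V\), so adding it to \(B\) does not increase the infimum. Hence the limit exists in \([0,\infty]\) and does not depend on \(A\).

For \(Z\) normal and projective over the affine variety \(S\), a Cartier divisor on \(Z\) is movable over \(S\) if its base locus has codimension at least \(2\). The classes of these divisors generate the closed convex cone \(\Movb(Z/S)\), which contains all relatively nef classes.

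\section{Main example}
\label{examplesect}

Let \(f\) and \(g\) be general cubic forms in \(x,y,z\), so that the curves they define meet transversely at nine points \(p_1,\dots,p_9\). The cubic forms that factor make up a \(7\)-dimensional subvariety of \(\P^9\), which a general line avoids. Thus every member of the pencil spanned by \(f\) and \(g\) is reduced and irreducible.

Let \(Y \subset \P^2 \times \P^1\) be the blow-up of the nine points, with exceptional curves \(E_1,\dots,E_9\), and let \(\rho = [f:g] : Y \to \P^1\) be the second projection. Its fibers are the members of the pencil. Write \(H\) for the pullback of a line and \(F = 3H - \sum E_i = -K_Y\) for the class of a fiber. Then \(H+F\) is ample, and \(F^2 = 0\), \(H \cdot F = 3\), \(E_i \cdot F = 1\).

\begin{lemma}
\label{surface}
Every pseudoeffective \(\R\)-divisor \(G\) on \(Y\) satisfies \(G^2 + (G \cdot F)^2 \geq 0\).
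\end{lemma}
\begin{proof}
First let \(C\) be an irreducible curve. If \(C \cdot F = 0\), then \(C\) is a fiber and \(C^2 = 0\). Otherwise \(C \cdot F \geq 1\), and adjunction gives \(C^2 = 2p_a(C) - 2 + C \cdot F \geq -1\). In both cases \(C^2 \geq -(C \cdot F)^2\). Now if \(G = \sum c_j C_j\), with distinct curves \(C_j\) and \(c_j \geq 0\), then
\[
G^2 \geq \sum c_j^2 C_j^2 \geq -\sum (c_j C_j \cdot F)^2 \geq -(G \cdot F)^2.
\]
The pseudoeffective case follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
View the points of \(\P^1\) as lines through the origin of \(S = \A^2\), and set
\[
X = \{ (p,v) \in Y \times S : v \in \rho(p) \},
\]
with projections \(q : X \to Y\) and \(\pi : X \to S\). Via \(q\), this is the total space of the line bundle \(\rho^\ast \cO_{\P^1}(-1) = \cO_Y(-F)\), so it is a smooth threefold. Since \(X\) is closed in \(Y \times S\), the morphism \(\pi\) is projective and \(A = q^\ast(H+F)\) is \(\pi\)-ample. The fiber of \(\pi\) over \(v \neq 0\) is the cubic \(\rho^{-1}([v])\). The fiber over \(0\) is the zero section \(V\), which we identify with \(Y\); it has \(V\vert_V = -F\).

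The divisor \(D = q^\ast(E_1-E_2)\) has degree \(0\) on the generic fiber, so it is \(\pi\)-pseudoeffective. Let \(\epsilon > 0\), and let \(\Delta \equiv_\pi D + \epsilon A\) be an effective \(\R\)-divisor, with multiplicity \(m\) along \(V\). Then \(\Delta - mV\) restricts to an effective \(\R\)-divisor \(G\) on \(V\). Every curve in \(V\) is contracted by \(\pi\), so
\begin{equation}
\label{class}
G \equiv E_1 - E_2 + \epsilon(H+F) + mF.
\end{equation}
The class \(E_1-E_2\) has square \(-2\) and is orthogonal to \(H\) and \(F\). Therefore
\[
G^2 = -2 + 7\epsilon^2 + 6m\epsilon, \qquad G \cdot F = 3\epsilon,
\]
and Lemma~\ref{surface} gives \(6m\epsilon \geq 2 - 16\epsilon^2\). As \(\Delta\) was arbitrary,
\begin{equation}
\label{bound}
\sigma_V(D+\epsilon A;X/S) \geq \frac{1}{3\epsilon} - \frac{8\epsilon}{3},
\end{equation}
which tends to infinity as \(\epsilon \to 0\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{nozd}]
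The first claim is immediate, since \(V\) would have infinite coefficient. For the second, note that \(r(M) = (\mu_\ast M)\vert_V\) defines a linear map \(r : N^1(Z/S) \to N^1(Y)\). Indeed, if \(M\) is numerically trivial over \(S\), then \(M - \mu^\ast \mu_\ast M\) is \(\mu\)-exceptional and \(\mu\)-numerically trivial. Such a divisor is zero by the negativity lemma~\cite[Lemma 3.39]{kollarmori}, and so \(\mu_\ast M \equiv_\pi 0\).

A movable divisor on \(Z\) has an effective representative not containing the strict transform of \(V\), so \(r\) takes \(\Movb(Z/S)\) into the pseudoeffective cone of \(Y\). Suppose that \(\mu^\ast D = P+N\) as in the statement, and let \(m = \mult_V \mu_\ast N\). Then
\[
E_1 - E_2 + mF \equiv r(P) + (\mu_\ast N - mV)\vert_V
\]
is pseudoeffective. This class has square \(-2\) and is orthogonal to \(F\), contradicting Lemma~\ref{surface}.
\end{proof}

\begin{remark}
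The leading term of~\eqref{bound} is exact. For \(m = 1/(3\epsilon)\), the right side of~\eqref{class} has positive square and positive degree on \(F\). It is therefore big, and is represented by an effective \(\R\)-divisor \(G\). Since \(V \sim -q^\ast F\), we have \(q^\ast G + mV \equiv_\pi D + \epsilon A\), so \(\sigma_V(D+\epsilon A;X/S) \leq 1/(3\epsilon)\).
\end{remark}

\section{A flat example}
\label{flatsect}

In the preceding example, the surface \(Y\) appears as a fiber. To obtain a flat family, we let it appear instead as a blow-up of the plane of tangent directions at a point. Restriction to \(V\) is then replaced by passage to the tangent cone. With the same cubics \(f\) and \(g\), and coordinates \(s,t\) on \(S\), set
\[
X^\prime = \{ f(x,y,z) = sw^3, \ g(x,y,z) = tw^3 \} \subset \P^3 \times S.
\]
The open set \(w \neq 0\) is \(\A^3\), with origin \(o\). Its complement consists of the nine disjoint sections \(\Sigma_i = \{[p_i:0]\} \times S\). Near \([p_i:0]\), dehomogenize by a linear form in \(x,y,z\) that is nonzero at \(p_i\). Then \(f,g,w\) are local analytic coordinates on \(\P^3\), so \(w,s,t\) are coordinates on \(X^\prime\) along \(\Sigma_i = \{w=0\}\). Thus \(X^\prime\) is a smooth irreducible threefold.

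Each fiber of the projection \(\pi^\prime : X^\prime \to S\) meets the plane \(w=0\) in a finite set. It is therefore a complete intersection curve, and in particular connected. Being equidimensional with smooth source and target, \(\pi^\prime\) is flat. The central fiber is the union of the nine lines \(L_i\) joining \(o\) to \([p_i:0]\), and \(\Sigma_i \cdot L_j = \delta_{ij}\).

\begin{lemma}
\label{cone}
Let \(\Delta\) be an effective \(\R\)-divisor on \(X^\prime\), and put \(m = \mult_o \Delta\) and \(a_i = \Delta \cdot L_i\). Then the class \(mF + \sum a_i E_i\) on \(Y\) is effective, and \(\mult_{L_i} \Delta \geq (m-a_i)/3\) for each \(i\).
\end{lemma}
\begin{proof}
By linearity, we may assume that \(\Delta\) has integer coefficients. Let \(h = \sum_{k \geq m} h_k\) be a polynomial defining \(\Delta\) on \(\A^3\), with \(h_k\) homogeneous of degree \(k\). The divisor \(\Delta - \divi(h)\) is supported on the \(\Sigma_i\), and intersecting with the \(L_i\) shows that it equals \(\sum a_i \Sigma_i\). Hence \(\ord_{\Sigma_i} h \geq -a_i\). For \(\lambda \in \C^\ast\), scaling \(x,y,z\) by \(\lambda\) and \(s,t\) by \(\lambda^3\) preserves \(X^\prime\) and each \(\Sigma_i\). Every \(h_k\) is a linear combination of the polynomials \(h(\lambda x,\lambda y,\lambda z)\), so \(\ord_{\Sigma_i} h_k \geq -a_i\) as well.

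Suppose that \(h_k \neq 0\), and let \(\nu_{k,i}\) be the multiplicity at \(p_i\) of the plane curve \(h_k = 0\). The Taylor series of the form \(h_k\) in the coordinates \(f,g\) at \(p_i\) begins with a nonzero form \(\varphi\) of degree \(\nu_{k,i}\). Near \(\Sigma_i\), the corresponding rational function on \(X^\prime\) is then
\[
h_k(x,y,z)/w^k = w^{3\nu_{k,i}-k} \left( \varphi(s,t) + O(w^3) \right).
\]
We conclude that \(3\nu_{k,i} - k + a_i \geq 0\). Since \(h_k\) vanishes to order \(\nu_{k,i}\) along \(L_i\) and \(k \geq m\), this gives the bound on \(\mult_{L_i} \Delta\). It also shows that
\[
mF + \sum a_i E_i = 3 \Bigl( mH - \sum \nu_{m,i} E_i \Bigr) + \sum (3\nu_{m,i} - m + a_i) E_i
\]
is effective, the first term being three times the strict transform of the curve \(h_m = 0\).
\end{proof}

\begin{theorem}
The divisor \(D^\prime = \Sigma_1 - \Sigma_2\) is \(\pi^\prime\)-pseudoeffective, and its asymptotic multiplicity over \(S\) is infinite at the point \(o\) and along each line \(L_i\).
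\end{theorem}
\begin{proof}
The divisor \(D^\prime\) has degree \(0\) on the generic fiber, and the hyperplane section \(A^\prime = \sum \Sigma_i\) is \(\pi^\prime\)-ample. Let \(\Delta \equiv_{\pi^\prime} D^\prime + \epsilon A^\prime\) be effective, with \(m = \mult_o \Delta\). By Lemma~\ref{cone}, the class \(G = E_1 - E_2 + \epsilon \sum E_i + mF\) is effective. It has \(G^2 = -2 - 9\epsilon^2 + 18m\epsilon\) and \(G \cdot F = 9\epsilon\). Lemmas~\ref{surface} and~\ref{cone} now give
\[
m \geq \frac{1}{9\epsilon} - 4\epsilon, \qquad \mult_{L_i} \Delta \geq \frac{m-1-\epsilon}{3}.
\]
Taking the infimum over \(\Delta\) and letting \(\epsilon \to 0\) proves the theorem.
\end{proof}

\end{document}
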